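\documentclass[12pt, a4paper, leqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\px}{{p(\cdot)}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\osc}{osc}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\phi{\varphi}
\def\rho{\varrho}
\def\epsilon{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The Liouville theorem for the $\px$-Laplacian]{The Liouville theorem for the $\px$-Laplacian and the critical decay of the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the rate at which a variable exponent must approach its limit $p_\infty$ for the Liouville theorem to hold for the $\px$-Laplace equation in $\Rn$. When $p_\infty<n$, the critical rate is $(\frac{p_\infty}2\log\log\log|x|+O(1))/\log|x|$. The positive results allow measurable exponents and solutions bounded from one side only; the counterexamples have smooth exponents and bounded solutions.
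\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with entire solutions of the equation
\begin{equation}\label{eq:px}
-\dive(|\nabla u|^{p(x)-2}\nabla u)=0\quad\text{in }\Rn,\quad n\ge2,
\end{equation}
where $p$ is measurable and $1<p^-\le p^+<\infty$. Background on such equations can be found in \cite{DHHR,HHLN}. We say that $p$ has the \emph{Liouville property} if every solution of \eqref{eq:px} which is bounded from above or from below is constant.

Constant exponents have this property by Harnack's inequality \cite{HKM}. For variable exponents the constant in Harnack's inequality depends on a norm of the solution, and this cannot be avoided \cite{Alk,BHHK,HKL,Jul}. Moreover, the inequality is formulated for small balls. Adamowicz and G\'orka \cite{AG} therefore approached the Liouville theorem through energy estimates. They showed that bounded solutions are constant if $p\ge n+\epsilon$, or $p\equiv q\ge n$, on a sequence of large annuli. Below the dimension their results need further information on the solution, such as decay or finite energy. In \cite[Open problem~2]{AG} they asked whether the Liouville theorem holds for $\log$-H\"older continuous exponents and, more generally, which conditions on the exponent imply it.

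We answer the general question in terms of the oscillation of $p$ on the annuli $A_R:=\{R<|x|<2R\}$. Let $p^-_{A_R}$ and $p^+_{A_R}$ be the essential infimum and supremum of $p$ on $A_R$, and set
\[
q(R):=p^-_{A_R},\qquad \omega(R):=p^+_{A_R}-p^-_{A_R},\qquad
\Theta(R):=R^{\omega(R)/q(R)}.
\]

\begin{theorem}\label{thm:main}
There exists $c_0=c_0(n,p^-,p^+)>0$ such that $p$ has the Liouville property whenever
\[
\Theta(R)\le c_0\log\log R\quad\text{for all large }R.
\]
\end{theorem}

The exponent need not be continuous anywhere, nor have a limit at infinity. The theorem also holds for general operators with $\px$-growth. Apart from the value of $c_0$, the condition is optimal:

\begin{theorem}\label{thm:example}
Let $1<p_\infty<n$. There exist a constant $L$ and a smooth, globally Lipschitz exponent $p$ with
\[
|p(x)-p_\infty|\le\frac{\frac{p_\infty}{2}\log\log\log|x|+L}{\log|x|}
\quad\text{for large }|x|,
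\]
such that \eqref{eq:px} has a bounded non-constant solution. In particular, $\Theta(R)\le C\log\log R$ for this exponent and large $R$.
\end{theorem}

The decay condition $|p(x)-p_\infty|\le c/\log(e+|x|)$ makes $\Theta$ bounded. Thus the first question of \cite{AG} has a positive answer if $\log$-H\"older continuity includes the decay condition, as in \cite{DHHR}, and a negative answer if it does not.

Adding the simpler case $p_\infty\ge n$, we obtain the following classification. Let $\delta$ be a smooth non-negative function of large $r$ which tends to zero at infinity. We call $\delta$ \emph{admissible for $p_\infty$} if every exponent with $|p(x)-p_\infty|\le\delta(|x|)$ for large $|x|$ has the Liouville property.

\begin{theorem}\label{thm:class}
Let $1<p_\infty<\infty$.
\begin{itemize}
\item[(a)] If $p_\infty<n$, there exists $L_0=L_0(n,p_\infty)$ such that
\[
\delta_L(r):=\frac{\frac{p_\infty}{2}\log\log\log r+L}{\log r}
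\]
is admissible for $L\le-L_0$ and is not admissible for $L\ge L_0$.
\item[(b)] If $p_\infty=n$, then $\delta$ is admissible if and only if
$\int^\infty r^{-1-\delta(r)/(n-1)}\,dr=\infty$.
\item[(c)] If $p_\infty>n$, then every $\delta$ is admissible.
\end{itemize}
In the non-admissible cases there is a counterexample with a smooth exponent and a bounded solution.
\end{theorem}

Part (c) and the positive half of (b) follow from the classical parabolicity argument, cf.\ \cite{AG,HKM}. We do not determine the critical value of $L$ in (a).

There is a related local theory for exponents whose modulus of continuity is prescribed at one point. Krasheninnikova \cite{Kra} proved H\"older continuity of solutions at that point under the logarithmic condition. Alkhutov and Krasheninnikova \cite{AK} obtained continuity under a triple logarithmic condition with a small constant; see also \cite{SY}. Behind the triple logarithm is the bound $\exp(C\sqrt K)$ of Bombieri and Giusti \cite{BG} for the Harnack constant of a linear equation with ellipticity ratio $K$. Guerra \cite{Gue} has recently shown that this dependence is optimal when $n\ge3$. Theorem~\ref{thm:example} is a manifestation of the same phenomenon at infinity. We need a scalar coefficient of growing contrast and every $p_\infty<n$, and we obtain these from an explicit barrier in Section~\ref{sect:example}.

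The main obstacle in Theorem~\ref{thm:main} is that a non-negative solution could a priori grow arbitrarily fast. The oscillation of $p$ on $A_R$ is harmless only at levels which are polynomial in $R$, and without continuity of $p$ nothing is gained by passing to smaller balls. We pass to larger balls instead. The truncation at level $k$ is estimated on the annulus of radius $k^{1/T}$, with $T$ large, and Caccioppoli's inequality carries the estimate inwards. The energy of the truncation then grows almost linearly in $k$. As in the theory of equations with $L^1$ data \cite{BBG,SU}, this gives integrability of a small power of the solution. The outcome is an inequality of Borel--Carath\'eodory type, Theorem~\ref{thm:BC}, which we play off against a lower bound for the growth of the oscillation.

\section{Notation}

Suprema, infima and oscillations are understood in the essential sense, $B_R:=B(0,R)$ and $n':=n/(n-1)$. The positive results are proved for the equation $-\dive\A(x,\nabla u)=0$, where $\A$ is a Carath\'eodory function with
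\begin{equation}\label{eq:structure}
\A(x,\xi)\cdot\xi\ge\nu|\xi|^{p(x)},\qquad |\A(x,\xi)|\le\nu^{-1}|\xi|^{p(x)-1}
\end{equation}
for some $\nu\in(0,1]$. A constant is called \emph{structural} if it depends only on $n$, $p^-$, $p^+$ and $\nu$. Unless otherwise stated, $C$ and the constants hidden in $\lesssim$ and $\approx$ are structural. We fix
\[
\sigma:=\tfrac14\min\{p^--1,1\}.
\]

The space $W^{1,\px}$ consists of the functions $u\in W^{1,1}_\loc$ for which $|u|^{p(x)}$ and $|\nabla u|^{p(x)}$ are integrable. A function $u\in W^{1,\px}_\loc(\Omega)$ is a \emph{supersolution} in $\Omega$ if
\[
\int_\Omega\A(x,\nabla u)\cdot\nabla\phi\,dx\ge0
\]
for all non-negative $\phi\in W^{1,\px}(\Omega)$ with compact support. Subsolutions and solutions are defined correspondingly. If $p$ is locally $\log$-H\"older continuous, it is equivalent to test with smooth functions \cite[Chapter~9]{DHHR}. Note that if $u$ is a solution, then $c\pm u$ solves an equation satisfying \eqref{eq:structure}.

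For a given $R\ge1$ we abbreviate $q=q(R)$, $\omega=\omega(R)$, $d\mu:=R^{-n}dx$ and
\[
A(\rho):=\big\{x:\big||x|-\tfrac32R\big|<\tfrac12\rho R\big\},\qquad\tfrac14\le\rho\le1.
\]
Thus $A(1)=A_R$. After scaling, these annuli are uniformly bi-Lipschitz equivalent. Hence they support the Sobolev inequality
\begin{equation}\label{eq:sobolev}
\Big(\int_{A(\rho)}|f|^{n'}d\mu\Big)^{1/n'}\lesssim\int_{A(\rho)}\big(R|\nabla f|+|f|\big)\,d\mu .
\end{equation}
By Poincar\'e's inequality, the term $|f|$ can be omitted if $f$ vanishes on at least half of $A(\rho)$. We also need the following iteration lemma \cite[Lemma~7.1]{Giu}: if $A,B\ge1$ and $Y_j\ge0$, then
\begin{equation}\label{eq:iteration}
Y_{j+1}\le AB^jY_j^{n'}\ \text{ and }\ Y_0\le A^{-(n-1)}B^{-(n-1)^2}
\quad\Longrightarrow\quad Y_j\to0 .
\end{equation}

The counterexamples involve only \eqref{eq:px} with smooth $p$. In this case the Dirichlet problem in a ball has a unique solution, which minimizes $\int|\nabla u|^{p(x)}/p(x)\,dx$, and the comparison principle holds \cite{DHHR,HHLN}. Furthermore, solutions obey interior $C^{1,\alpha}$-estimates in terms of their supremum \cite{Fan}. Consequently a uniformly bounded sequence of solutions in the balls $B_j$ has a subsequence converging locally uniformly to an entire solution.

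\section{Basic estimates in annuli}\label{sect:annuli}

We start with a maximum principle, which reduces estimates in balls to estimates in annuli.

\begin{lemma}\label{lem:max}
If $u$ is a subsolution in $B_{2R}$, then $\sup_{B_R}u\le\sup_{A(1/4)}u$.
\end{lemma}

\begin{proof}
We may assume that $k:=\sup_{A(1/4)}u$ is finite. The function $(u-k)_+\chi_{B_{3R/2}}$ vanishes in $A(\frac14)$, so it is a valid test function. By \eqref{eq:structure} its gradient is zero, and thus it vanishes identically.
\end{proof}

\begin{lemma}\label{lem:cacc}
Let $u\ge a>0$ be a supersolution in $\Omega$, and let $\eta$ be a Lipschitz function with compact support in $\Omega$ and $0\le\eta\le1$. Then for $k>0$ and $\tau\ge\sigma$,
\[
\int_{\{u<k\}}|\nabla u|^{p(x)}u^{-1-\tau}\eta^{p^+}dx\lesssim\int_{\{u<k\}}|\nabla\eta|^{p(x)}u^{p(x)-1-\tau}\,dx .
\]
\end{lemma}

\begin{proof}
Testing with $(u^{-\tau}-k^{-\tau})_+\eta^{p^+}$ bounds the left-hand side by
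\[
\frac{p^+}{\nu^2\tau}\int_{\{u<k\}}|\nabla u|^{p(x)-1}\,u|\nabla\eta|\,u^{-1-\tau}\eta^{p^+-1}dx .
\]
Since $(p^+-1)p(x)/(p(x)-1)\ge p^+$, the claim follows from Young's inequality.
\end{proof}

In the next three results $0<a<b$, the function $u\ge a$ is a supersolution in $A_R$, and
\begin{equation}\label{eq:K}
K:=\big(\max\{1,b/R\}\max\{1,R/a\}\big)^{\omega}.
\end{equation}
This number is the price of replacing $p(x)$ by $q$ between the levels $a$ and $b$.

\begin{lemma}\label{lem:frozen}
If $0\le\gamma\le q-1-\sigma$, $k\le b$ and $\frac14\le\rho<\rho+h\le1$, then
\[
\int_{A(\rho)\cap\{u<k\}}u^\gamma\Big(\frac{R|\nabla u|}{u}\Big)^q d\mu\lesssim Kh^{-p^+}\int_{A(\rho+h)\cap\{u<k\}}u^\gamma\,d\mu .
\]
\end{lemma}

\begin{proof}
Let $\tau:=q-1-\gamma$ and $z:=u/R$. Choose $\eta$ supported in $A(\rho+h)$, equal to $1$ in $A(\rho)$ and with $|\nabla\eta|\lesssim1/(hR)$. We multiply the inequality $(|\nabla u|/z)^q\le1+(|\nabla u|/z)^{p(x)}$ by $z^{p(x)}u^{-1-\tau}\eta^{p^+}$ and use Lemma~\ref{lem:cacc}. This gives
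\[
\int_{A(\rho)\cap\{u<k\}}\Big(\frac{|\nabla u|}z\Big)^q z^{p(x)}u^{-1-\tau}d\mu\lesssim h^{-p^+}\int_{A(\rho+h)\cap\{u<k\}}z^{p(x)}u^{-1-\tau}d\mu .
\]
Here $z^{p(x)}u^{-1-\tau}=R^{-q}u^\gamma z^{p(x)-q}$. On $\{u<k\}$ the last factor lies between $\min\{1,a/R\}^\omega$ and $\max\{1,b/R\}^\omega$, and the ratio of these numbers is $K$.
\end{proof}

The power $1/q$ in the following lemma is what produces the sharp threshold. To reach it we apply De Giorgi's iteration to the logarithm of $u$.

\begin{lemma}\label{lem:growth}
If $0<k\le b$ and $u\ge k$ on at least half of $A(\frac34)$, then
\[
\inf_{A(1/4)}u\ge k\exp(-CK^{1/q}).
\]
\end{lemma}

\begin{proof}
Set $v:=K^{-1/q}(\log(k/u))_+$. For $t\ge0$ the set $\{v>t\}$ is a sublevel set of $u$ at a level not exceeding $b$. Hence Lemma~\ref{lem:frozen} with $\gamma=0$ and the inequality $s\le1+s^q$ yield
\begin{equation}\label{eq:DG}
\int_{A(\rho)\cap\{v>t\}}R|\nabla v|\,d\mu\lesssim h^{-p^+}\mu\big(A(\rho+h)\cap\{v>t\}\big).
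\end{equation}
With $t=0$ and Poincar\'e's inequality we get $\int_{A(3/4)}v\,d\mu\lesssim1$.

For $T\ge1$ let $t_j:=T+1-2^{-j}$, $\rho_j:=\frac14+2^{-j-1}$ and $Y_j:=\mu(A(\rho_j)\cap\{v>t_j\})$. We apply \eqref{eq:sobolev} to $\min\{(v-t_j)_+,2^{-j-1}\}$ in $A(\rho_{j+1})$ and use \eqref{eq:DG} to obtain
\[
2^{-j}Y_{j+1}^{1/n'}\lesssim2^{jp^+}Y_j .
\]
Since $Y_0\lesssim1/T$, it follows from \eqref{eq:iteration} that $Y_j\to0$ for a structural $T$. Thus $v\le T+1$ in $A(\frac14)$.
\end{proof}

We next prove a weak Harnack inequality for truncations. A crude constant suffices, but it is essential that the exponent $\gamma$ does not depend on $K$.

\begin{proposition}\label{prop:weakH}
If $\sigma\le\gamma\le q-1-\sigma$, then
\[
\int_{A(1/2)}\min\{u,b\}^\gamma\,d\mu\le\exp(CK^{n+1})\Big(\inf_{A(1/4)}u\Big)^\gamma .
\]
\end{proposition}

\begin{proof}
Let $\bar u:=\min\{u,b\}$ and let $\ell$ be a median of $\bar u$ in $A(\frac34)$. By Lemma~\ref{lem:growth}, $\ell\le e^{CK}\inf_{A(1/4)}u$. By Lemma~\ref{lem:frozen} with exponent $0$ and Poincar\'e's inequality,
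\[
\int_{A(3/4)}\big(\log(\bar u/\ell)\big)_+\,d\mu\lesssim K .
\]
Denote $I(k,\rho):=\int_{A(\rho)}\min\{\bar u,k\}^\gamma d\mu$ and $k_0:=\ell e^{L}$ with $L\ge1$. Splitting the integral at the level $\ell e^{L/2}$, we find that
\[
k_0^{-\gamma}I(k_0,\tfrac34)\lesssim e^{-\gamma L/2}+K/L\lesssim K/L .
\]
So, given $\epsilon\in(0,1)$, the choice $L:=C\epsilon^{-1}K^{n+1}$ ensures that
\[
I(k_0,\tfrac34)\le I_*:=\epsilon K^{-n}k_0^\gamma .
\]

For any $k>0$ the function $F:=\min\{\bar u,k\}^\gamma$ satisfies
\[
R|\nabla F|\lesssim u^\gamma\big(1+(R|\nabla u|/u)^q\big)\chi_{\{u<\min\{k,b\}\}} .
\]
Therefore \eqref{eq:sobolev}, Lemma~\ref{lem:frozen} and Chebyshev's inequality give the weak type estimate
\[
\mu\big(A(\rho)\cap\{\bar u>k\}\big)\lesssim\big(Kh^{-p^+}k^{-\gamma}I(k,\rho+h)\big)^{n'}.
\]
On the other hand,
\[
I(2k,\rho)\le I(k,\rho+h)+(2k)^\gamma\mu\big(A(\rho)\cap\{\bar u>k\}\big).
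\]
Let $I_j:=I\big(2^jk_0,\frac12+\frac1{4(j+1)}\big)$. Consecutive radii differ by $h\approx(j+1)^{-2}$. If $I_j\le2I_*$, then the last two displays imply that
\[
I_{j+1}-I_j\le C\epsilon^{1/(n-1)}(j+1)^{2p^+n'}2^{-j\gamma/(n-1)}I_* .
\]
As $\gamma\ge\sigma$, we can fix a structural $\epsilon$ for which the right-hand sides sum to at most $I_*$. By induction $I_j\le2I_*$ for every $j$. Letting $j\to\infty$, we conclude that $\int_{A(1/2)}\bar u^\gamma d\mu\le2\ell^\gamma e^{\gamma L}$.
\end{proof}

Finally, we estimate subsolutions. No a priori bound is assumed here.

\begin{lemma}\label{lem:sup}
Suppose that $2n\omega\le\sigma$. Let $u$ be a subsolution in $A_R$ and $w:=\max\{u,1\}$. Then $M:=\sup_{A(1/4)}w$ is finite and
\[
M^\sigma\lesssim(RM)^{n\omega}\int_{A(1/2)}w^\sigma\,d\mu .
\]
\end{lemma}

\begin{proof}
Let $Q:=q+\omega$. Then $Q\le qn'$, so $w\in L^Q(A(\frac34))$ by the Sobolev embedding. Fix $\frac14\le\rho<\rho+h\le\frac34$ and $\ell\ge1$, and set $v:=u/\ell$ and $z:=\ell/R$. For $t\in[\frac12,1]$ and a cut-off function $\eta$, testing with $(u-t\ell)_+\eta^{p^+}$ gives
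\[
\int_{\{v>t\}}|\nabla u|^{p(x)}\eta^{p^+}dx\lesssim\int_{\{v>t\}}(u|\nabla\eta|)^{p(x)}dx .
\]
We have $z^{p(x)}(R|\nabla v|)^q\le z^{p(x)}+|\nabla u|^{p(x)}$ and $R^{-\omega}\le z^{p(x)-q}\le\ell^\omega$. Since $v\ge\frac12$ on the domain of integration, it follows that
\begin{equation}\label{eq:subcacc}
\int_{A(\rho)\cap\{v>t\}}(R|\nabla v|)^qd\mu\lesssim(R\ell)^\omega h^{-p^+}\int_{A(\rho+h)\cap\{v>t\}}v^Q\,d\mu .
\end{equation}

Let $t_j:=1-2^{-j-1}$, $\rho_j:=\rho+2^{-j}h$ and $Y_j:=\int_{A(\rho_j)\cap\{v>t_j\}}v^Qd\mu$. On $\{v>t_{j+1}\}$ we have $v^Q\lesssim v^{qn'}\le(2^{j+2}(v-t_j))^{qn'}$. Applying \eqref{eq:sobolev} to $(v-t_j)_+^q$, and \eqref{eq:subcacc} with the radii $\rho_{j+1}<\rho_j$, we obtain
\[
Y_{j+1}\le C^{j+1}\big((R\ell)^\omega h^{-p^+}Y_j\big)^{n'} .
\]
Since $Y_0\le\ell^{-Q}\int_{A(\rho+h)}w^Qd\mu$, \eqref{eq:iteration} shows that $u\le\ell$ in $A(\rho)$ when
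\[
\ell^{Q-n\omega}=CR^{n\omega}h^{-np^+}\int_{A(\rho+h)}w^Q\,d\mu .
\]
Note that $Q-n\omega\ge\frac12$, and that $\ell\ge1$ if $C$ is large.

Thus $M(\rho):=\sup_{A(\rho)}w$ is finite for $\rho<\frac34$. With $J:=R^{n\omega}\int_{A(1/2)}w^\sigma d\mu$ we get, for $\rho+h\le\frac12$,
\[
M(\rho)\le\big(Ch^{-np^+}J\big)^{\frac1{Q-n\omega}}M(\rho+h)^\vartheta,
\qquad\vartheta:=\frac{Q-\sigma}{Q-n\omega}\le1-\frac{\sigma}{2p^+}.
\]
Iteration over the radii $\frac12-2^{-j-2}$ gives $M\lesssim J^{1/(\sigma-n\omega)}$, which is the claim.
\end{proof}

\section{One-sided bounds and polynomial growth}

Throughout this section $u$ is an entire solution, and we assume that for some $N\ge1$
\begin{equation}\label{eq:hyp}
\Theta(R)\le\log\log R\ \text{ for large }R,\qquad u(x)\ge-|x|^N\ \text{ for large }|x| .
\end{equation}
The meaning of ``large'' may depend on $p$ and $u$, and the constants may depend also on $N$.

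By \eqref{eq:hyp}, $R^{\omega(R)}\le(\log\log R)^{p^+}$, and so $\omega(R)\to0$. Hence $u$ is locally bounded by Lemmas~\ref{lem:max} and~\ref{lem:sup}, applied to $\pm u$. Define
\[
m(R):=1+\sup_{B_1}|u|+\sup_{B_R}\max\{-u,0\}.
\]
Then $m(R)\le2R^N$ for large $R$. For a given $R$ we write $U:=u+m(2R)$. By Lemma~\ref{lem:max} for $-U$,
\begin{equation}\label{eq:U}
U\ge1\ \text{ in }B_{2R}\qquad\text{and}\qquad\inf_{A(1/4)}U\le\inf_{B_1}U\le2m(2R).
\end{equation}

The point of the next lemma is that it covers all levels $k$, however large compared with $R$.

\begin{lemma}\label{lem:energy}
Let $N_1:=n+3+N(p^++2)$. For all large $R$ and all $k\ge1$,
\[
\int_{B_R\cap\{u<k\}}|\nabla u|^{p(x)}dx\le k^{1+2\sigma}R^{N_1}.
\]
\end{lemma}

\begin{proof}
Set $T:=N_1/\sigma$ and suppose first that $k\le R^T$. Let $a:=1$ and $b:=k+m(2R)$. For large $R$ we have $b\le R^{T+N+1}$, so the number \eqref{eq:K} satisfies $K\le(\log\log R)^C$. Consequently $b^\omega\le R$ and $\exp(CK^{n+1})\le R$ for large $R$, uniformly in $k$.

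We use Lemma~\ref{lem:cacc} for $U$ in $B_{2R}$, with $\tau=\sigma$ and the level $b$. The function $\eta$ is chosen to equal $1$ in $B_R$, with $\nabla\eta$ supported in $A(\frac12)$ and $|\nabla\eta|\lesssim1$. Since $\{u<k\}=\{U<b\}$, Proposition~\ref{prop:weakH} and \eqref{eq:U} give
\begin{align*}
\int_{B_R\cap\{u<k\}}|\nabla u|^{p(x)}dx
&\lesssim b^{1+\sigma+\omega}R^n\int_{A(1/2)}\min\{U,b\}^{q-1-\sigma}d\mu\\
&\lesssim k^{1+\sigma}R^{n+2}\,m(2R)^{p^++2}.
\end{align*}
Thus, for large $R$,
\begin{equation}\label{eq:lowlevels}
\int_{B_R\cap\{u<k\}}|\nabla u|^{p(x)}dx\le k^{1+\sigma}R^{N_1}\quad\text{when }1\le k\le R^T .
\end{equation}
If $k>R^T$, we apply \eqref{eq:lowlevels} in the larger ball of radius $k^{1/T}$. This gives the bound $k^{1+\sigma+N_1/T}=k^{1+2\sigma}$.
\end{proof}

\begin{lemma}\label{lem:poly}
We have $\sup_{B_R}u\le R^{C}$ for large $R$.
\end{lemma}

\begin{proof}
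Let $w:=\max\{u,1\}$ and $g:=w^{\sigma/p^-}$. Since $p^--\sigma\ge1+3\sigma$,
\[
|\nabla g|^{p^-}\le w^{-1-3\sigma}|\nabla w|^{p^-}\le1+w^{-1-3\sigma}|\nabla w|^{p(x)} .
\]
We integrate over the sets $\{2^j\le u<2^{j+1}\}$ and use Lemma~\ref{lem:energy}:
\[
\int_{B_R}|\nabla g|^{p^-}dx\lesssim R^n+\sum_{j=0}^\infty2^{-j\sigma}R^{N_1}\lesssim R^{N_1}.
\]
Poincar\'e's inequality in $B_R$, with the mean value $g_{B_1}$ over the unit ball, yields
\[
\int_{B_R}w^\sigma dx\lesssim R^{n+p^-}\int_{B_R}|\nabla g|^{p^-}dx+R^n(g_{B_1})^{p^-}\le R^C
\]
for large $R$. The claim now follows from Lemmas~\ref{lem:sup} and~\ref{lem:max}.
\end{proof}

Once polynomial growth is known, the truncation is no longer needed, and the bound improves itself.

\begin{theorem}\label{thm:BC}
If an entire solution $u$ satisfies \eqref{eq:hyp}, then
\[
\sup_{B_R}u\le\exp\big(C\,\Theta(R)^C\big)\,m(2R)\quad\text{for all large }R .
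\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:poly}, $1\le U\le b:=R^C$ in $B_{2R}$. With $a=1$ and $M:=\sup_{A(1/4)}U$, both $K$ and $(RM)^{n\omega}$ are at most $\Theta(R)^C$. Lemma~\ref{lem:sup}, Proposition~\ref{prop:weakH} with $\gamma=\sigma$, and \eqref{eq:U} give $M^\sigma\le\exp(C\Theta(R)^C)\,m(2R)^\sigma$. Finally, $\sup_{B_R}u\le M$ by Lemma~\ref{lem:max}.
\end{proof}

\section{The Liouville theorem}\label{sect:liouville}

For an entire solution $u$ we write $O(R):=\osc_{B_R}u$ in this section. The following lemma needs no assumption on $\Theta$.

\begin{lemma}\label{lem:osc}
There are structural constants $C_1\ge1$ and $R_0$ such that
\[
O(R)\le\big(1-e^{-C_1\Theta(R)}\big)O(2R)+(\log R)^{-2}
\]
whenever $R\ge R_0$ and $O(2R)\le R$.
\end{lemma}

\begin{proof}
Let $a:=(\log R)^{-2}$. If $\omega>1/\log\log R$ and $R_0$ is large, then $\Theta(R)\ge(\log R)^2$. In this case $e^{-\Theta(R)}O(2R)\le a$ and the claim is trivial.

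Otherwise we take $b:=R$, so that $K=(R/a)^\omega\le e^2R^\omega$ and $K^{1/q}\le e^2\Theta(R)$. The functions
\[
u-\inf_{B_{2R}}u+a\qquad\text{and}\qquad\sup_{B_{2R}}u-u+a
\]
take values in $[a,O(2R)+a]$ in $B_{2R}$. One of them is at least $k:=\frac12O(2R)+a\le b$ on half of $A(\frac34)$. By Lemmas~\ref{lem:growth} and~\ref{lem:max}, this function is at least $ke^{-C\Theta(R)}$ in $B_R$. Hence
\[
O(R)\le O(2R)+a-\tfrac12e^{-C\Theta(R)}O(2R).
\]
Since $\Theta\ge1$, the factor $\frac12$ can be absorbed in the exponential.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c_0:=1/(2C_1)$. Suppose that $u$ is a non-constant solution; we may assume that it is bounded from below. Then $m$ is bounded, and Theorem~\ref{thm:BC} gives
\begin{equation}\label{eq:upper}
O(R)\le\exp\big((\log\log R)^C\big)\quad\text{for large }R .
\end{equation}
In particular, Lemma~\ref{lem:osc} applies for large $R$. We have $e^{-C_1\Theta(R)}\ge(\log R)^{-1/2}$, and $O(2R)$ is bounded away from zero for large $R$. So the term $(\log R)^{-2}$ can be absorbed, and
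\[
O(2^j)\le\big(1-\tfrac12j^{-1/2}\big)O(2^{j+1})\quad\text{for large }j .
\]
Therefore $O(2^j)\ge c\,e^{\sqrt j}$ for some $c>0$ and large $j$. This contradicts \eqref{eq:upper}.
\end{proof}

The proof used only \eqref{eq:structure}, so the theorem holds for every such operator, with $c_0$ depending also on $\nu$. We record two variants. The first covers all exponents with the $\log$-H\"older decay condition.

\begin{corollary}
Suppose that $\Theta(R)\le L$ for large $R$. There exists $\alpha>0$, depending only on $L$ and the structural data, such that every entire solution with $u(x)\ge-|x|^\alpha$ for large $|x|$ is constant.
\end{corollary}

\begin{proof}
Let $\epsilon:=\frac12e^{-C_1L}$ and choose $\alpha\in(0,1)$ with $2^\alpha(1-\epsilon)<1$. By Theorem~\ref{thm:BC}, $R^{-\alpha}O(R)$ is bounded for large $R$. If $u$ is not constant, Lemma~\ref{lem:osc} gives $O(2^j)\le(1-\epsilon)O(2^{j+1})$ for large $j$, a contradiction.
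\end{proof}

For bounded solutions it is enough to control the exponent on a sequence of annuli, which may be very sparse.

\begin{corollary}
Suppose that $\sum_je^{-C_1\Theta(R_j)}=\infty$ for some radii with $R_{j+1}\ge2R_j\ge2$. Then every bounded entire solution is constant. In particular, this is the case if $\liminf_{R\to\infty}\omega(R)\log R<\infty$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:osc}, for large $j$,
\[
e^{-C_1\Theta(R_j)}O(2R_j)\le O(R_{j+1})-O(R_j)+(\log R_j)^{-2}.
\]
The right-hand side is summable, so the increasing function $O$ must vanish.
\end{proof}

\section{Exponents close to the dimension}\label{sect:n}

Let $\delta$ be as in Theorem~\ref{thm:class}, and choose $r_0\ge3$ with $\delta\le\frac12$ on $[r_0,\infty)$. Set
\[
g(r):=r^{-\frac{n-1}{n-1-\delta(r)}} .
\]
Where $\delta(r)\log r\le2(n-1)\log\log r$, the functions $g(r)$ and $r^{-1-\delta(r)/(n-1)}$ are comparable. Elsewhere both are at most $r^{-1}(\log r)^{-2}$. Thus their integrals over $(r_0,\infty)$ converge or diverge together.

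\begin{proposition}\label{prop:parabolic}
If $p(x)\ge n-\delta(|x|)$ for large $|x|$ and $\int^\infty g\,dr=\infty$, then every entire supersolution which is bounded from below is constant.
\end{proposition}

\begin{proof}
We may assume that $u\ge1$. For large $R$ and $\epsilon\in(0,1)$, set
\[
\eta(x):=\Big(1-\epsilon\int_R^{\max\{|x|,R\}}g\,dr\Big)_+ .
\]
This function has compact support. Where its gradient does not vanish,
\[
|\nabla\eta|^{p(x)}\le\epsilon^{p^-}g^{n-\delta}=\epsilon^{p^-}|x|^{1-n}g .
\]
Hence $\int|\nabla\eta|^{p(x)}dx\lesssim\epsilon^{p^--1}$. Letting $\epsilon\to0$ in Lemma~\ref{lem:cacc}, we see that $\nabla u=0$ in $B_R\cap\{u<k\}$ for every $k$.
\end{proof}

\begin{proposition}\label{prop:hyperbolic}
If $\int^\infty g\,dr<\infty$, then there is a smooth exponent with $|p(x)-n|\le\delta(|x|)$ for large $|x|$ such that \eqref{eq:px} has a bounded non-constant solution.
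\end{proposition}

\begin{proof}
Choose a smooth exponent $p$ which is even in $x_n$ and satisfies, for $|x|\ge2r_0$, the bound $|p-n|\le\delta$ and
\[
p=n+\delta\ \text{ if }|x_n|\le\tfrac13|x|,\qquad p=n-\delta\ \text{ if }|x_n|\ge\tfrac23|x| .
\]
Let $f:\Rn\to[-1,1]$ be smooth and odd in $x_n$. For $|x|\ge2r_0$ we require it to be homogeneous of degree zero and equal to $1$ when $x_n\ge\frac13|x|$. Then $\int_\Rn|\nabla f|^{p(x)}dx$ is finite, because $\int^\infty r^{-1-\delta(r)}dr<\infty$.

Let $u_j$ be the solution in $B_j$ with boundary values $f$. Then $u_j$ is odd in $x_n$, $|u_j|\le1$, and $\int_{B_j}|\nabla u_j|^{p(x)}dx\le E$ with $E$ independent of $j$. A subsequence converges locally uniformly to an entire solution $u$, odd in $x_n$.

Let $S$ be the set of unit vectors $e$ with $e\cdot e_n>\frac23$. We integrate along rays and use the inequality $t\le\epsilon t^{p}r^{n-1}+(\epsilon r^{n-1})^{-1/(p-1)}$. For $2r_0\le R<j$ and $\epsilon\in(0,1)$ this gives
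\[
\int_S|1-u_j(Re)|\,de\le\int_S\int_R^j|\nabla u_j(re)|\,dr\,de\le\epsilon E+\epsilon^{-2}|S|\int_R^\infty g\,dr .
\]
The right-hand side is less than $|S|/2$ if we choose first $\epsilon$ small and then $R$ large. Hence $u\not\equiv0$. Being odd, $u$ is not constant.
\end{proof}

\section{A bounded entire solution at the critical rate}\label{sect:example}

In this section we prove Theorem~\ref{thm:example}. We write $P:=p_\infty$ and $\beta:=n-P>0$; the constants depend only on $n$ and $P$.

The plan is to construct a supersolution in a cone which stays away from zero on the boundary but tends to zero along the axis. The coefficient alternates between thin conducting and insulating layers, which are slightly tilted towards the axis. Since $P<n$, each conducting layer can carry a fixed share of the incoming flux off to infinity. Thus the supersolution decays exponentially in the number of layers crossed, and about $\log\log|x|$ layers make the remaining flux summable over dyadic scales. The exponent is defined only afterwards, in terms of the coefficient.

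Let $s:=\log|x|$ and let $\theta$ be the angle between $x$ and $e_n$. For smooth functions $W$ and $\kappa$ of $(s,\theta)$ we have
\begin{equation}\label{eq:polar}
|x|^P\dive\big(|x|^{2-P}\kappa\nabla W\big)=\mathcal LW:=\frac1a\big[\partial_s(a\kappa W_s)+\partial_\theta(a\kappa W_\theta)\big],
\end{equation}
where $a:=e^{\beta s}\sin^{n-2}\theta$. We work in the region $0\le\theta\le\frac32$, $s\ge s_0$, and fix the following smooth functions:
\begin{itemize}
\item a $2\pi$-periodic $f\ge0$ with mean value $1$ such that $f(\tau)=0$ whenever $\sin\tau\le\frac12$, and a periodic $\psi$ with $\psi'=f-1$;
\item $\zeta=\zeta(\theta)\in[0,1]$ with $\zeta=0$ for $\theta\le\frac14$ and $\zeta=1$ for $\theta\ge\frac12$;
\item $B=B(\theta)$ with $B=0$ near $0$, $0\le B'\le2$, and $B'=2$ for $\theta\ge\frac14$.
\end{itemize}
Let $\epsilon:=\beta/4$, and let $\lambda\in(0,1)$ be a small number to be fixed below. Define
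\begin{align*}
\Lambda&:=6\lambda^{-1}\log s, &
\tau&:=s+\Lambda\theta,\\
\alpha&:=\tau_s=1+\theta\Lambda', &
V&:=\exp\big(\lambda[\Lambda(\theta-1)+\psi(\tau)+2\theta/\Lambda]\big),\\
D&:=s^{-2}+\lambda\zeta V, &
W&:=s^{-1}+s^{-2}\Lambda^{-1}B+\zeta V,\\
Z&:=\alpha W_s+\Lambda W_\theta, &
\kappa&:=\frac{\Lambda^{P/2}e^{\epsilon\zeta\cos\tau}D^{P-1}}{\zeta Z+(1-\zeta)s^{-2}} .
\end{align*}
Note that $V\approx s^{6(\theta-1)}$. The layers are the level sets of $\tau$. Near the axis $W$ and $\kappa$ do not depend on $\theta$, so they cause no singularity there.

\begin{lemma}\label{lem:barrier}
If $\lambda$ is small and $s_0$ is large, then $\kappa$ is smooth and positive, and $\mathcal LW<0$. Moreover, $G:=(W_s^2+W_\theta^2)^{1/2}$ and $w:=\kappa G^{2-P}$ satisfy
\begin{equation}\label{eq:weight}
s^{-2}\lesssim G\lesssim s^4\qquad\text{and}\qquad\Lambda^{-P/2}\lesssim w\lesssim\Lambda^{P/2},
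\end{equation}
and the first derivatives of $\log G$ and $\log w$ in $(s,\theta)$ are bounded by a power of $\Lambda$.
\end{lemma}

\begin{proof}
The symbols $o(1)$ and $O(1/s)$ refer to $s\to\infty$, uniformly in $\theta$ and with $\lambda$ fixed. The symbol $O(\lambda)$ denotes a term bounded by $C\lambda$ with $C$ independent of $\lambda$.

Consider first $\theta\le\frac12$. Here $\zeta V$ and its derivatives of order at most two are $O(\Lambda^2s^{-3})$. Hence
\[
s^2W_s=-1+o(1),\qquad s^2\Lambda W_\theta=B'+o(1),\qquad s^2(|W_{ss}|+|W_{\theta\theta}|)=o(1).
\]
Furthermore, $s^2D-1$ and $\zeta(s^2Z-1)$ tend to zero together with their first derivatives; for the latter we use that $B'=2$ on the support of $\zeta$. It follows that $\kappa\approx\Lambda^{P/2}s^{4-2P}$ and
\[
|\partial_s\log\kappa|\le\epsilon+o(1),\qquad|\partial_\theta\log\kappa|\le(\epsilon+o(1))\Lambda .
\]
As $W_\theta$ vanishes near $\theta=0$, we obtain for large $s$
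\begin{align*}
\kappa^{-1}\mathcal LW&=(\beta+\partial_s\log\kappa)W_s+W_{ss}+W_{\theta\theta}+\big((n-2)\cot\theta+\partial_\theta\log\kappa\big)W_\theta\\
&\le s^{-2}\big(-\beta+3\epsilon+o(1)\big)<0 .
\end{align*}
In this region $G\approx s^{-2}$ and $w\approx\Lambda^{P/2}$.

Now let $\frac12\le\theta\le\frac32$, so that $\zeta=1$ and $B'=2$. Set $t:=\lambda Vf(\tau)/D\in[0,\max f]$. Differentiation gives
\begin{equation}\label{eq:derivatives}
W_\theta=D\,(2\Lambda^{-1}+\Lambda t),\qquad W_s=-D\,(1-t-E_1),\qquad Z=DH,
\end{equation}
where
\begin{gather*}
DE_1=B\,\partial_s(s^{-2}\Lambda^{-1})+\lambda V\Lambda'\big(\theta f(\tau)-1-2\theta\Lambda^{-2}\big),\\
H=1+(1+\Lambda^2)t+E_2,\qquad E_2=(\alpha-1)(t-1)+\alpha E_1 .
\end{gather*}
Both $E_1$ and $E_2$ are $O(1/s)$. In particular, $Z>0$ and $\kappa>0$ for large $s$.

We use the coordinate vector fields of the variables $(s,\tau)$,
\[
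X:=\partial_s-\alpha\Lambda^{-1}\partial_\theta\qquad\text{and}\qquad Y:=\Lambda^{-1}\partial_\theta ,
\]
for which $X\tau=0$ and $Y\tau=1$. For any functions $J_1$ and $J_2$,
\[
\partial_sJ_1+\partial_\theta J_2=\Lambda\big[X(J_1/\Lambda)+Y(\alpha J_1/\Lambda+J_2)\big].
\]
We apply this to $(J_1,J_2)=a\kappa(W_s,W_\theta)$. With
\[
F:=\frac{a\kappa Z}{\Lambda}=a\Lambda^{P/2-1}e^{\epsilon\cos\tau}D^{P-1}\qquad\text{and}\qquad Q:=-\frac{W_s}Z=\frac{1-t-E_1}H
\]
we get
\begin{equation}\label{eq:bracket}
a\,\mathcal LW=\Lambda F\,\big[\,Y\log F-Q\,X\log F-XQ\,\big].
\end{equation}

Let us estimate the bracket. We have $X\log V=-\lambda+o(1)$ and $Y\log V=\lambda f(\tau)+o(1)$. Thus $X\log D$ and $Y\log D$ are $O(\lambda)+o(1)$, and so
\[
X\log F=\beta+O(\lambda)+o(1),\qquad Y\log F=-\epsilon\sin\tau+O(\lambda)+o(1).
\]
Since $X$ annihilates $f(\tau)$, we also have $|Xt|\le(\lambda+o(1))t$ and $XE_i=O(1/s)$. Hence $|XH|\le(\lambda+o(1))H$. As $t/H=o(1)$, it follows that $-o(1)\le Q\le1+o(1)$ and
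\[
XQ=-\frac{Xt+XE_1}H-Q\,\frac{XH}H=O(\lambda)+o(1).
\]
Altogether, the bracket in \eqref{eq:bracket} equals
\[
-\epsilon\sin\tau-\beta Q+O(\lambda)+o(1).
\]
If $\sin\tau>\frac12$, the first two terms add up to at most $-\epsilon/2+o(1)$. If $\sin\tau\le\frac12$, then $t=0$ and $Q=1+o(1)$, so their sum is at most $\epsilon-\beta+o(1)$. Therefore $\mathcal LW<0$ when we fix first $\lambda$ small and then $s_0$ large.

By \eqref{eq:derivatives}, $G\approx D(1+\Lambda t)$ and $Z\approx D(1+\Lambda^2t)$. Since $s^{-2}\le D\lesssim s^3$, the bounds for $G$ follow. Moreover,
\[
w\approx\Lambda^{P/2}\,\frac{(1+\Lambda t)^{2-P}}{1+\Lambda^2t}.
\]
The inequalities $1+\Lambda t\le1+\Lambda^2t\le\Lambda(1+\Lambda t)$ and $1\le1+\Lambda t\lesssim\Lambda$ now give \eqref{eq:weight}.

Finally, in both regions $G$ and the denominator of $\kappa$ are $\gtrsim D$, while the first derivatives of $D$, $W_s$, $W_\theta$ and $Z$ are $O(\Lambda^3D)$. This proves the last claim.
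\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Since $|\nabla W|=G/|x|$, \eqref{eq:weight} shows that $\log|\nabla W|=-s+O(\log s)$. After increasing $s_0$ we may therefore define the smooth function
\[
d:=\frac{\log w}{\log|\nabla W|}.
\]
By Lemma~\ref{lem:barrier},
\[
|d|\le\frac{\frac P2\log\log s+L}{s}\qquad\text{and}\qquad|\nabla d|\lesssim\frac{\Lambda^C}{|x|}
\]
for a constant $L$. We may assume that $|d|<(P-1)/2$.

Let $\Gamma:=\{s>s_0+1,\ \theta<1\}$. Choose a smooth cut-off function $\xi=\xi_1(s)\xi_2(\theta)\in[0,1]$ which equals $1$ in $\Gamma$ and is supported in $\{s>s_0,\ \theta<\frac32\}$. Put $p:=P+\xi d$ in the upper half-space, and extend $p$ evenly in $x_n$. As $\frac32<\frac\pi2$, the exponent is smooth. It is Lipschitz and has the required decay. In $\Gamma$,
\[
|\nabla W|^{p(x)-2}=w|\nabla W|^{P-2}=|x|^{2-P}\kappa ,
\]
so $W$ is a supersolution of \eqref{eq:px} there, by \eqref{eq:polar} and Lemma~\ref{lem:barrier}.

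On $\partial\Gamma$ we have either $W\ge V\ge e^{\lambda\min\psi}$ or $W\ge1/(s_0+1)$. Choose $c$ with $0<c<\inf_{\partial\Gamma}W$, and let $v:=(c-W)_+\chi_\Gamma$. This function vanishes near $\partial\Gamma$, and in $\Gamma$ it is the maximum of two subsolutions. Hence it is a locally Lipschitz subsolution in $\Rn$. Moreover, $0\le v\le c$ and $v(re_n)=c-1/\log r$ for large $r$.

Let $\tilde v$ be the reflection of $v$ in the hyperplane $\{x_n=0\}$. Then $c-\tilde v$ is a supersolution. Since $v$ and $\tilde v$ have disjoint supports, $v\le c-\tilde v$. By the comparison principle, the solution $u_j$ in $B_j$ with boundary values $v$ satisfies $v\le u_j\le c-\tilde v$. A subsequence converges to an entire solution $u$ with the same bounds. Thus $0\le u\le c$, and
\[
u(re_n)\to c\qquad\text{and}\qquad u(-re_n)\to0\qquad\text{as }r\to\infty .
\]

It remains to estimate $\Theta$. Any exponent with $|p(x)-P|\le\delta_L(|x|)$ for large $|x|$ satisfies
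\begin{equation}\label{eq:theta}
\log\Theta(R)\le\frac{2\delta_L(R)\log R}{P-\delta_L(R)}=\log\log\log R+\frac{2L}P+o(1),
\end{equation}
because $\delta_L$ is eventually decreasing. This gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The negative part of (a) is Theorem~\ref{thm:example}. The positive part follows from \eqref{eq:theta} and Theorem~\ref{thm:main} when $2L/p_\infty<\log c_0$. Here $c_0=1/(2C_1)$ may be taken to depend only on $n$ and $p_\infty$. Indeed, $C_1$ comes from Lemma~\ref{lem:growth}, which involves $p$ only on $A_R$, and there $\frac12(1+p_\infty)\le p\le p_\infty+1$ for large $R$. Part (b) is contained in Propositions~\ref{prop:parabolic} and~\ref{prop:hyperbolic}, and (c) is Proposition~\ref{prop:parabolic} with $\delta\equiv0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} T.\ Adamowicz and P.\ G\'orka: The Liouville theorems for elliptic equations with nonstandard growth, \emph{Commun. Pure Appl. Anal.} \textbf{14} (2015), 2377--2392; arXiv:1408.6359.

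\bibitem{Alk} Yu.\,A.\ Alkhutov: The Harnack inequality and the H\"older property of solutions of nonlinear elliptic equations with a nonstandard growth condition, \emph{Differential Equations} \textbf{33} (1997), 1653--1663.

\bibitem{AK} Yu.\,A.\ Alkhutov and O.\,V.\ Krasheninnikova: On the continuity of solutions to elliptic equations with variable order of nonlinearity, \emph{Proc. Steklov Inst. Math.} \textbf{261} (2008), 1--10.

\bibitem{BBG} Ph.\ B\'enilan, L.\ Boccardo, T.\ Gallou\"et, R.\ Gariepy, M.\ Pierre and J.\,L.\ V\'azquez: An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) \textbf{22} (1995), 241--273.

\bibitem{BHHK} A.\ Benyaiche, P.\ Harjulehto, P.\ H\"ast\"o and A.\ Karppinen: The weak Harnack inequality for unbounded supersolutions of equations with generalized Orlicz growth, \emph{J. Differential Equations} \textbf{275} (2021), 790--814.

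\bibitem{BG} E.\ Bombieri and E.\ Giusti: Harnack's inequality for elliptic differential equations on minimal surfaces, \emph{Invent. Math.} \textbf{15} (1972), 24--46.

\bibitem{DHHR} L.\ Diening, P.\ Harjulehto, P.\ H\"ast\"o and M.\ R\r{u}\v{z}i\v{c}ka: \emph{Lebesgue and Sobolev Spaces with Variable Exponents}, Lecture Notes in Mathematics 2017, Springer, 2011.

\bibitem{Fan} X.\ Fan: Global $C^{1,\alpha}$ regularity for variable exponent elliptic equations in divergence form, \emph{J. Differential Equations} \textbf{235} (2007), 397--417.

\bibitem{Giu} E.\ Giusti: \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem{Gue} A.\ Guerra: On the sharp H\"older exponent in the De Giorgi--Nash--Moser theory, preprint (2026), arXiv:2606.28244.

\bibitem{HHLN} P.\ Harjulehto, P.\ H\"ast\"o, \'U.\,V.\ L\^e and M.\ Nuortio: Overview of differential equations with non-standard growth, \emph{Nonlinear Anal.} \textbf{72} (2010), 4551--4574.

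\bibitem{HKL} P.\ Harjulehto, J.\ Kinnunen and T.\ Lukkari: Unbounded supersolutions of nonlinear equations with nonstandard growth, \emph{Bound. Value Probl.} (2007), Art.\ ID 48348.

\bibitem{HKM} J.\ Heinonen, T.\ Kilpel\"ainen and O.\ Martio: \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford University Press, 1993.

\bibitem{Jul} V.\ Julin: Generalized Harnack inequality for nonhomogeneous elliptic equations, \emph{Arch. Ration. Mech. Anal.} \textbf{216} (2015), 673--702.

\bibitem{Kra} O.\,V.\ Krasheninnikova: Continuity at a point for solutions to elliptic equations with a nonstandard growth condition, \emph{Proc. Steklov Inst. Math.} \textbf{236} (2002), 193--200.

\bibitem{SU} M.\ Sanch\'on and J.\,M.\ Urbano: Entropy solutions for the $p(x)$-Laplace equation, \emph{Trans. Amer. Math. Soc.} \textbf{361} (2009), 6387--6405.

\bibitem{SY} I.\,I.\ Skrypnik and Ye.\,A.\ Yevgenieva: Harnack inequality for solutions of the $p(x)$-Laplace equation under the precise non-logarithmic Zhikov's conditions, arXiv:2208.01970.

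\end{thebibliography}

\end{document}
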